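\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{On multidegrees of birational maps of $\PP^n_\CC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $n\geq 4$ the multidegrees of the birational maps of $\PP^n_\CC$ cannot be characterized by finitely many polynomial inequalities and congruences. We also determine the multidegrees of the cubic birational maps of $\PP^4_\CC$.
\end{abstract}

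\maketitle

\section{Introduction}

To a birational map $\psi$ of $\PP^n=\PP^n_\CC$ one attaches its multidegree $(1,d_1,\ldots,d_{n-1},1)$, where $d_i$ is the degree of the strict preimage of a general linear subspace of codimension $i$. By the \textsc{Hodge} index theorem this sequence is log-concave: $d_i^2\geq d_{i-1}d_{i+1}$. The classical \textsc{Cremona} inequalities follow from this. \textsc{Dolgachev} asked whether these inequalities characterize multidegrees (\cite[\S 7.1.3]{Dolgachev}).

The answer is positive for $n=3$ (\cite{Pan2}), and \textsc{Grassi} and \textsc{Massarenti} show that it is positive for quadratic maps of $\PP^4$ (\cite{GrassiMassarenti}). \textsc{Huh} proved that every log-concave sequence of positive integers has a multiple which is the class of an irreducible subvariety of $\PP^n\times\PP^n$ (\cite{Huh1}). He also found that $(1,2,3,4,2,1)$ is not the multidegree of a birational map of $\PP^5$ (\cite{Huh2}). These works leave open the case $n=4$, and the problem of finding the missing conditions in general. We show that in every dimension $n\geq 4$ no finite list of inequalities is sufficient.

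\begin{theoalph}\label{thmA}
Let $n\geq 4$. There is no semi-algebraic subset of $\mathbb{R}^{n-1}$ whose integer points are exactly the sequences $(d_1,\ldots,d_{n-1})$ coming from birational maps of $\PP^n$.

The same holds if one only considers sequences whose terms are divisible by a given positive integer. Hence multidegrees are not characterized by any finite Boolean combination of polynomial inequalities and of congruences with fixed moduli.
\end{theoalph}

The reason is an arithmetic obstruction on the boundary of the log-concave region. If $d_2^2=d_1d_3$, the multidegree begins with $(1,d,d\lambda,d\lambda^2)$ for a rational number $\lambda\leq d$. All integers $1\leq\lambda\leq d$ occur (Corollary~\ref{cor:progression}), and every positive rational $\lambda$ occurs for some $d$ (Remark~\ref{rem:fraction}). However the difference $d-\lambda$ controls the primes in the denominator of $\lambda$.

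\begin{theoalph}\label{thmB}
For every integer $\kappa\geq 1$ there is an integer $q_0(\kappa)$ with the following property. Let $\psi$ be a birational map of $\PP^n$, $n\geq 4$, such that
\[
d_2^2=d_1d_3,\qquad d_1-\frac{d_2}{d_1}\leq\kappa .
\]
Then no prime $q\geq q_0(\kappa)$ divides the denominator of $d_2/d_1$.
\end{theoalph}

We do not describe the whole set of multidegrees. We do so in the first case where log-concavity is not enough in $\PP^4$.

\begin{theoalph}\label{thmC}
A sequence of positive integers $(1,3,d_2,d_3,1)$ is the multidegree of a birational map of $\PP^4$ if and only if it is log-concave and
\[
(d_2,d_3)\notin\{(5,8),\,(7,16),\,(8,21)\}.
\]
There are thus $77$ multidegrees of cubic birational maps of $\PP^4$.
\end{theoalph}

\subsection*{Organization of the article} In \S\ref{sec:def} we fix notations and give the construction used in the existence statements. In \S\ref{sec:equality} we show that the equality $d_2^2=d_1d_3$ produces a surface of $\PP^3$ on which a certain form is locally a $q$-th power. In \S\ref{sec:roots} we bound $q$ for such surfaces, and deduce Theorems~\ref{thmB} and~\ref{thmA}. Cubic maps are treated in \S\ref{sec:cubic}.

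\section{Definitions, notations and first properties}\label{sec:def}

\subsection{Definitions and notations}

On a resolution of a rational map $\psi$ of $\PP^n$, denote by $H$ and $L$ the pull-backs of the hyperplane classes of the source and of the target. The \textbf{\textit{multidegree}} of $\psi$ is the sequence of the numbers $d_i=L^i\cdot H^{n-i}$. For $i\leq j$ the number $d_i$ does not change when $\psi$ is restricted to a general $\PP^j$. If $\psi$ is birational, then $d_1=\deg\psi$, and the multidegree of $\psi^{-1}$ is the reversed sequence.

Let $\psi$ be a birational map of $\PP^n$, $n\geq 4$, and set $d=d_1$. We always denote by $\pi\colon Y\to\PP^3$ a smooth projective resolution of its restriction to a general $\PP^3$. On $Y$ we have $L=dH-E$, with $E$ effective and $\pi$-exceptional, and we view $\mathrm{H}^0(Y,L)$ as a space of forms of degree $d$. The class $L$ is big and base point free. So a general $S\in|L|$ is a smooth irreducible surface, on which
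\[
H^2=d_1,\qquad H\cdot L=d_2,\qquad L^2=d_3 .
\]
Moreover $\mathrm{H}^1(S,\OO_S)=0$, since $Y$ is rational and $\mathrm{H}^2(Y,-L)=0$ by \textsc{Kawamata--Viehweg} vanishing.

\subsection{First properties}

The following maps are instances of the stellar transformations of \textsc{Pan} (\cite{Pan1}).

\begin{lem}\label{lem:lift}
Let $\varphi=(\varphi_0:\ldots:\varphi_{n-1})$ be a birational map of $\PP^{n-1}$, and let $H$, $L$ be the associated classes on a normal model on which $\varphi$ is a morphism. Let $V$ be a space of forms of degree $d$ in $x_0,\ldots,x_{n-1}$ without common factor. Assume that there are non-zero forms $\rho$ and $\alpha$ such that $V$ contains all the $\rho\varphi_j$ and all the $\alpha x_j$. Let $D$ be the strict transform of a general member of $V$.

Then there is a birational map of $\PP^n$ such that
\[
d_{i+1}=D\cdot L^i\cdot H^{n-2-i}\qquad (0\leq i\leq n-2).
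\]
\end{lem}

\begin{proof}
For $\beta$ general in $V$ set $\psi=(\rho\varphi_0:\ldots:\rho\varphi_{n-1}:\alpha x_n+\beta)$. This map is birational, and its components have no common factor. Restrict it to a general hyperplane $x_n=\ell(x_0,\ldots,x_{n-1})$. A general member $\beta+\alpha\ell+\rho\sum c_j\varphi_j$ of the restricted system is a general member of $V$. On this member, the moving part of the system is that of the $\varphi_j$. The formula follows.
\end{proof}

For an integer $\lambda\geq 1$ the polynomial automorphism
\begin{equation}\label{eq:triangular}
(x_1,\,x_2+x_1^\lambda,\,\ldots,\,x_r+x_{r-1}^\lambda)
\end{equation}
has at most one base point in $\PP^r$, so that $d_i=\lambda^i$ for $i<r$. Take $r=n-1$, and let $V$ be the space of all forms of degree $d$. We get:

\begin{cor}\label{cor:progression}
For all integers $1\leq\lambda\leq d$ there is a birational map of $\PP^n$ of multidegree $(1,d,d\lambda,\ldots,d\lambda^{n-2},1)$.
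\end{cor}

\begin{rem}\label{rem:fraction}
Let $\varphi$, $\varphi'$ be linear conjugates of maps (\ref{eq:triangular}) of $\PP^n$, of degrees $p$ and $q$, with disjoint base loci. Then $\varphi\circ\varphi'^{-1}$ satisfies $d_i=p^iq^{n-i}$ for $0<i<n$. So $q_0$ has to depend on $\kappa$ in Theorem~\ref{thmB}.
\end{rem}

\section{The equality $d_2^2=d_1d_3$}\label{sec:equality}

In this section we assume that $d_2^2=d_1d_3$, and we set $\lambda=d_2/d$ and $k=d-\lambda$. We also assume that $0<k\leq\kappa$ and $d\geq 3\kappa+3$, where $\kappa$ is an integer.

\begin{lem}\label{lem:B}
There is an effective $\mathbb{Q}$-divisor $B$ of degree $k$ on $\PP^3$ such that
\begin{itemize}
\item[$\bullet$] $\pi^*B-E$ is effective, and is disjoint from a general $S\in|L|$;
\item[$\bullet$] the support of $B$ has degree at most $2\kappa$.
\end{itemize}
Furthermore $L-\lambda H$ is numerically trivial on $S$.
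\end{lem}

\begin{proof}
On $S$ the class $L-\lambda H$ is orthogonal to $H$ and has square zero. By the index theorem it is numerically trivial, hence torsion since $\mathrm{H}^1(S,\OO_S)=0$.

Let $\phi\colon Y\to Y'$ be the birational morphism given by the \textsc{Stein} factorization of $|L|$. Then $S'=\phi(S)$ is a general member of an ample and base point free linear system on the normal projective threefold $Y'$. In this situation the restriction $\mathrm{Cl}(Y')\to\mathrm{Cl}(S')$ is injective (\cite[Theorem 1]{RavindraSrinivas}). Therefore $L-\lambda H$ is $\mathbb{Q}$-linearly equivalent to a $\phi$-exceptional $\mathbb{Q}$-divisor $\Theta$. As $-\Theta$ is $\phi$-nef, $\Theta$ is effective by the negativity lemma (\cite[Lemma 3.39]{KollarMori}). Its restriction to a general $S$ is effective and numerically trivial, so it is zero. Finally $\Theta+E\sim_{\mathbb{Q}}kH$, so $\Theta+E=\pi^*B$ with $B=\pi_*\Theta$.

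Let $B_1$ be a component of $B$, of degree $e$ and coefficient $\beta$. Take a general plane $\Pi$, and let $\Pi'\to\Pi$ be the minimal resolution of the base points of the system cut by $\mathrm{H}^0(Y,L)$. Let $m_i\geq 1$ be the multiplicities of this system, and let $\mu_i$ be those of the irreducible curve $B_1\cap\Pi$ at the same points. Denote by $C\subset\Pi'$ the strict transform of this curve.

Since $\Theta$ is disjoint from $S$ we have $L\cdot C=0$. Hence $\sum\mu_i\leq\sum m_i\mu_i=de$, and by adjunction
\[
C^2\geq -2+3e-\sum\mu_i\geq -de.
\]
The push-forward of $\Theta|_{\pi^{-1}\Pi}$ to $\Pi'$ is effective, has class $L-\lambda H$, and contains $C$ with coefficient $\beta$. Intersecting it with $C$ gives $-\lambda e\geq\beta C^2\geq-\beta de$. Thus $\beta\geq\lambda/d\geq 1/2$, and the support of $B$ has degree at most $2k$.
\end{proof}

Let $M$ be the smallest positive integer such that $MB$ is integral, let $\sigma$ be an equation of $MB$, and let $B_0$ be the support of $B$.

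\begin{lem}\label{lem:properties}
Fix a point $o\notin B_0$, and set $K=3\kappa+3$. Let $f$ be general in $\mathrm{H}^0(Y,L)$, and let $\Sigma\subset\PP^3$ be the surface $f=0$. Let $q$ be a prime dividing the denominator of $\lambda$. Then $f$ and $\sigma$ are coprime, and
\begin{itemize}
\item[(i)] $\Sigma$ is smooth outside $B_0$;
\item[(ii)] $o\notin\Sigma$, and every line through $o$ meets $\Sigma$ with multiplicity at most $K$ at each point;
\item[(iii)] every point of $\Sigma$ has an analytic neighborhood $\Omega$, contained in an affine chart, such that $\sigma$ has a holomorphic $q$-th root on $(\Sigma\cap\Omega)\smallsetminus B_0$;
\item[(iv)] the form $\sigma$ is not a $q$-th power.
\end{itemize}
\end{lem}

\begin{proof}
The forms are coprime because $E$ is exceptional. Let $G$ be an equation of $\lceil B\rceil$. It has degree at most $3\kappa\leq d-3$, and all its multiples of degree $d$ belong to $\mathrm{H}^0(Y,L)$. So (i) follows from \textsc{Bertini}'s theorem, and $o\notin\Sigma$.

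Let $p\neq o$ be a point. On the line $(op)$ the multiples of $G$ realize four consecutive orders of vanishing at $p$, all at most $K$. Vanishing at $p$ to order $>K$ on this line thus imposes at least four conditions on $f$. Since $p$ moves in a threefold, we get (ii).

As $Mk$ is an integer, $q$ divides $M$. The minimality of $M$ then gives (iv).

Let $S\in|L|$ be the strict transform of $\Sigma$, and let $p\in\Sigma$. Since $L\equiv\lambda H$ on $S$, the system $|L|$ maps the fiber $S_p$ of $S\to\Sigma$ to a finite set. So some $f'\in\mathrm{H}^0(Y,L)$, viewed as a section of $L$, vanishes nowhere on $S_p$. We have $\pi^*B|_S=E|_S$, hence $\sigma/f'^M$ is an invertible holomorphic function on a neighborhood of $S_p$ in $S$. It is constant on each connected component of the compact set $S_p$, so it has a $q$-th root near $S_p$. The same is then true for $\sigma$. As $S\to\Sigma$ is proper and birational, and $\Sigma\smallsetminus B_0$ is smooth, this root descends, which proves (iii).
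\end{proof}

\section{Local roots on surfaces of $\PP^3$}\label{sec:roots}

\begin{pro}\label{pro:roots}
For every integer $K\geq 2$ there is an integer $q_1(K)$ with the following property. Let $f$ and $\sigma$ be coprime forms on $\PP^3$, and let $q$ be a prime. Denote by $\Sigma$ the surface $f=0$, and by $B_0$ the reduced surface $\sigma=0$. Assume that $\deg B_0\leq K$, and that conditions {\rm (i)--(iv)} of Lemma~\ref{lem:properties} hold for some point $o\notin B_0$. Then
\[
\min(q,\deg f)<q_1(K).
\]
\end{pro}

The proof occupies \S\S\ref{subsec:roots}--\ref{subsec:end}. We project from $o$, and we order the sheets of $\Sigma$ by their distance to one sheet of $B_0$. Throughout, $d=\deg f\geq 2K$.

\subsection{Ordering the sheets}\label{subsec:roots}

Identify $\PP^3\smallsetminus\{o\}$ with the total space of $\OO_{\PP^2}(1)$, with fiber coordinate $t$. Then $f$, and the equation $g$ of $B_0$, are monic polynomials in $t$. Let $W\to\PP^2$ be a smooth projective model of the splitting field of $fg$. Write $H$ for the pull-back of the class of a line. On $W$ we have
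\[
f=\prod_{i=1}^d(t-t_i),\qquad g=\prod_l(t-\theta_l),\qquad t_i,\,\theta_l\in\mathrm{H}^0(W,H).
\]
By (iv) some component of $B_0$ has multiplicity $b$ prime to $q$ in $\sigma$. Let $\theta=\theta_1$ be a root of its equation, and set $x_i=t_i-\theta\neq 0$. After blowing up $W$ we may assume that all the ideals $(x_i,x_j)$ are invertible.

We divide intersection numbers on $W$ by the degree of $W\to\PP^2$, so that $H^2=1$, and we write $\deg D=D\cdot H$. The coefficient of a curve $\Gamma$ in a divisor $D$ is denoted $D(\Gamma)$. A curve of $W$ is \textbf{\textit{contracted}} if its image in $\PP^2$ is a point.

Define divisors $Y_1\geq Y_2\geq\ldots\geq Y_d\geq 0$ as follows: $Y_m(\Gamma)$ is the $m$-th largest of the numbers $\mathrm{ord}_\Gamma\, x_i$. By (ii) we have $Y_m=0$ for $m>K$. Set
\[
Z_m=Y_{m+1}+\ldots+Y_d,\qquad A_m=(d-m)H-Z_m .
\]
Locally the $x_i$ are totally ordered by divisibility. So the products of $d-m$ of them, with distinct indices, generate the line bundle $A_m$. In particular $A_m$ is nef. Note that
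\begin{equation}\label{eq:Y}
Z_K=0,\qquad \deg Z_0=d,\qquad Y_m\sim A_m-A_{m-1}+H.
\end{equation}
If $Y_m(\Gamma)>Y_{m+1}(\Gamma)$, then all these sections of $A_m$ but one vanish on $\Gamma$, and so $A_m\cdot\Gamma=0$. Hence
\begin{equation}\label{eq:AY}
A_m\cdot Y_m=A_m\cdot Y_{m+1}.
\end{equation}

\subsection{Contracted curves}\label{subsec:key}

Conditions (i) and (iii) are only used in the next statement.

\begin{lem}\label{lem:key}
Let $1\leq m\leq K$. Let $\Delta$ be an effective divisor of $\PP^2$ which contains the divisor of the discriminant of $g$, and let $\Delta^*$ be its pull-back to $W$. Assume that $Z_m(\Gamma)\leq\Delta^*(\Gamma)$ for every non-contracted curve $\Gamma$.

If $q$ is large enough in terms of $K$ and $\deg\Delta$, then $Z_m\leq K\Delta^*$.
\end{lem}

\begin{proof}
In this proof ``bounded'' means bounded in terms of $K$ and $\deg\Delta$. We assume that $Z_m\not\leq K\Delta^*$, and we show that $q$ is bounded.

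Let us call a curve $\Gamma\subset W$ \emph{bad} if it is contracted and satisfies
\[
Z_m(\Gamma)>K\Delta^*(\Gamma),\qquad A_m\cdot\Gamma>0 .
\]
The positive part $D$ of $Z_m-K\Delta^*$ is non-zero and supported on contracted curves. So $-A_m\cdot D=(Z_m-K\Delta^*)\cdot D\leq D^2<0$, and bad curves exist. They are finite in number. Each of them induces a divisorial valuation of $\CC(\PP^2)$, which is extracted by a finite chain of blow-ups of points. We choose a bad curve $\Gamma$ for which this chain is as long as possible.

\smallskip\noindent
\textsl{Step 1: the curve $C$.} Let $\Gamma_0$ be the last exceptional curve of the chain. Take a standard chart $\mathbb{A}^2$ of the last blow-up, with coordinates $(y,z_0)$, in which $\Gamma_0=\{z_0=0\}$. It maps to an affine chart of $\PP^2$, on which we trivialize $H$.

Call a point of $\Gamma_0$ \emph{special} if it is at infinity, or on another exceptional curve, or on the strict transform of $\Delta$. There are at most $\deg\Delta+3$ special points.

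Write $z_0=z^\nu$ with $\nu$ sufficiently divisible. Extend a multiple of $\mathrm{ord}_\Gamma$ to a valuation $v$ of $\CC(W)(z)$ with $v(z)=1$. We take $\nu$ such that the values of $v$ on $\CC(W)$ are multiples of $q$. Let $U$ be the normalization of the $(y,z)$-plane in $\CC(y,z,\theta)$. The valuation $v$ defines a curve of $U$ above $z=0$. Let $C$ be its smooth projective model, and call a point of $C$ special if its image in $\Gamma_0$ is special.

Near a non-special point of $\Gamma_0$ the discriminant of $g$ only vanishes on $z_0=0$. So all the $\theta_l$ are holomorphic in $(y,z)$ there (\textsc{Abhyankar}'s lemma). Consequently, at a non-special point $P$ of $C$:
\begin{itemize}
\item[$\bullet$] $U$ is \'etale over the $(y,z)$-plane;
\item[$\bullet$] the equation of $\Delta$ is $z^\delta$ times a unit, where $\delta=v(\Delta^*)$;
\item[$\bullet$] for $l\neq 1$, the function $\theta-\theta_l$ is $z^{\delta_l}$ times a unit, with $\delta_l\leq\delta$.
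\end{itemize}
The map $C\to\Gamma_0$ has degree at most $K$, and is unramified at the non-special points. So the genus of $C$ and its number of special points are bounded.

Number the $x_i$ by decreasing valuation. Since $A_m\cdot\Gamma>0$ we have $v(x_m)=v(x_{m+1})$; call this value $a$. The sum $v(Z_m)>K\delta$ has at most $K$ non-zero terms, so $a>\delta$. Let $m_1<i\leq m_2$ be the indices such that $v(x_i)=a$; thus $m_1<m<m_2\leq K$. Set
\[
F(X)=z^{-ma-v(Z_m)}f(\theta+z^aX).
\]
The coefficients of $F$ are regular on $U$ at the non-special points of $C$. Its restriction to $C$ is
\begin{equation}\label{eq:Fbar}
\overline{F}(X)=c\,X^{m_1}\prod_{m_1<i\leq m_2}(X-\xi_i).
\end{equation}
Here $c\in\CC(C)^*$, and the residues $\xi_i$ of the $x_i/z^a$ are non-zero algebraic functions on $C$. The ratios of the generating sections of $A_m$ that are not zero on $\Gamma$ are products of ratios $\xi_i/\xi_j$. As $A_m\cdot\Gamma>0$, \emph{the $\xi_i/\xi_j$ are not all constant}.

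\smallskip\noindent
\textsl{Step 2: at a non-special point $P$, the polynomial $\overline{F}$ has a non-zero coefficient in some degree $\leq m$, and one in some degree $\geq m$.}

Let $\OO'$ be the integral closure of $\OO_{U,P}$ in $\CC(W)(z)$. Let $\mathfrak{b}$ be the fractional ideal of $\OO'$ generated by the products of $d-m$ of the $x_i$, divided by $z^{v(Z_m)}$. For every valuation $w$ which is non-negative on $\OO'$, the number $w(\mathfrak{b})$ is the height at $m$ of the \textsc{Newton} polygon of $F$ with respect to $w$. In particular $\mathfrak{b}\subset\OO'$.

No prime of height one contains $\mathfrak{b}$. For those containing $z$, this follows from (\ref{eq:Fbar}). The others correspond to non-contracted curves of $W$ which are not in $\Delta^*$, hence not in $Z_m$.

Suppose that the claim fails at $P$. Then $w(\mathfrak{b})>0$ whenever $w$ is centered at a maximal ideal. So $\mathfrak{b}$ is a proper ideal of finite colength, and it is not invertible. Let $w$ be the valuation of an exceptional curve of its normalized blow-up. The ratios of the generators of $\mathfrak{b}$ are not all constant on this curve. The center of $w$ on $W$ is therefore a contracted curve $\Gamma'$ with $A_m\cdot\Gamma'>0$. Moreover
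\[
w(Z_m)\geq v(Z_m)\,w(z)>K\delta\,w(z)=Kw(\Delta^*).
\]
So $\Gamma'$ is bad. But $w$ is centered at a closed point of $\Gamma_0$, so the chain of blow-ups of $\Gamma'$ is longer than that of $\Gamma$. This is a contradiction.

\smallskip

Call $P\in C$ \emph{ordinary} if it is not special and all the $\xi_i$ are finite and non-zero above $P$. By Step 2, at a place above a non-special point the $\xi_i$ cannot all vanish, and they cannot all have a pole. Thus \emph{above a point which is neither special nor ordinary, some ratio $\xi_i/\xi_j$ has a pole}. At an ordinary point $c$ is invertible, again by Step 2.

\smallskip\noindent
\textsl{Step 3: the $q$-th roots.} Let $C^\circ$ be the set of ordinary points. The formula $t=\theta+z^aX$ defines a map $U\times\CC^*\to\PP^3$ which contracts $C^\circ\times\CC^*$ to a point of $\Sigma$. Let $s$ be a root of $\sigma$ given by (iii) at this point.

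We work in a small analytic neighborhood $\mathcal{T}$ of $C^\circ\times\CC^*$. Outside $z=0$ the map $\mathcal{T}\to\PP^3$ is \'etale, and it avoids $B_0$ because $a>\delta$. For the same reason we can write $\sigma=z^{\gamma}\tau$ on $\mathcal{T}$. Here $q$ divides $\gamma$, the function $\tau$ is invertible, and
\[
\tau|_{z=0}=c'X^b,\qquad c'\in\CC(C)^*.
\]

Let $\Sigma'\subset\mathcal{T}$ be the surface $F=0$. By (i) it is smooth outside $z=0$. There the function $r=s/z^{\gamma/q}$ is holomorphic, and $r^q=\tau$. Near a point of $\Sigma'\cap\{z=0\}$ choose a branch of $\tau^{1/q}$. On each local irreducible component of $\Sigma'$ we have $r=\omega\tau^{1/q}$ for some $q$-th root of unity $\omega$. So locally $\Sigma'=\bigcup_\omega\Sigma'_\omega$.

Each root $\xi_i$, counted with multiplicity, comes from one of the $\Sigma'_\omega$. It thereby receives a limit value $r_i$ of $r$, with $r_i^q=c'\xi_i^b$. Since $r$ is single-valued, the family of the pairs $(\xi_i,r_i)$ is preserved by analytic continuation on $C^\circ$.

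Choose integers $b'$, $b''$ with $bb'-qb''=1$, and set $u_i=r_i^{b'}\xi_i^{-b''}$. Then $(u_i/u_j)^q=\xi_i/\xi_j$, and the monic polynomial
\[
R(T)=\prod_{i\neq j}\Big(T-\frac{u_i}{u_j}\Big)\qquad (m_1<i,j\leq m_2)
\]
has its coefficients in $\CC(C)$. They are regular on $C^\circ$. The degree $N$ of $R$ is less than $K^2$.

Let $\zeta\neq 1$ be a $q$-th root of unity. We claim that \emph{if $R(\zeta)$ vanishes at an ordinary point $P$, then it vanishes identically}. Indeed assume that $u_i=\zeta u_j$ at $P$. Then $\xi_i=\xi_j$ at $P$. So two germs $\Sigma'_\omega$ and $\Sigma'_{\omega'}$, with $(\omega/\omega')^{b'}=\zeta$, pass through the same point of the smooth threefold $\mathcal{T}$. They meet along a curve. This curve is singular on $\Sigma'$, so it lies in $z=0$. It is thus a branch of $\overline{F}=0$, and it dominates a neighborhood of $P$ in $C$. Along it, two of the $u$'s have ratio $\zeta$. This proves the claim.

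\smallskip\noindent
\textsl{Step 4: counting zeros.} We use the Wronskian argument familiar from unit equations over function fields (\emph{see} \cite{BrownawellMasser}). Let $D_\infty$ be the smallest effective divisor on $C$ which bounds the poles of the coefficients of $R$, and let $h$ be its degree. By Step 1 we have $h\geq 1$. By Step 2 every non-ordinary point is special or lies in $D_\infty$. So there are at most $h+h_0$ non-ordinary points, with $h_0$ bounded.

The coefficients of $R$ span a base point free subsystem of $|D_\infty|$, of dimension $N'\leq N$. By \textsc{Pl\"ucker}'s formula its ramification weights satisfy
\[
\sum_{P\in C}\mathrm{wt}(P)=(N'+1)\big(h+N'(g_C-1)\big),
\]
where $g_C$ is the genus of $C$. A member of the system has multiplicity at most $N'+\mathrm{wt}(P)$ at $P$.

View the $R(\zeta)$ as sections of $\OO_C(D_\infty)$. At a given point at most $N$ of them vanish. In particular $R(\zeta)$ is not identically zero for at least $q-1-N$ of the $q$-th roots of unity $\zeta\neq 1$. Each of these sections has $h$ zeros, all at non-ordinary points by Step 3. Therefore
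\[
(q-1-N)\,h\leq N\Big(N(h+h_0)+(N+1)(h+Ng_C)\Big).
\]
Dividing by $h$ we see that $q$ is bounded.
\end{proof}

\subsection{End of the proofs}\label{subsec:end}

\begin{proof}[Proof of Proposition~\ref{pro:roots}]
We show by descending induction on $m=K,\ldots,0$ that $\deg Z_m$ is bounded in terms of $K$, provided $q$ is large enough in terms of $K$. This is enough, since $\deg Z_0=d$. The induction starts with $Z_K=0$. Assume that the statement holds for some $m\geq 1$.

For an irreducible plane curve $\mathcal{C}$, let $\mu(\mathcal{C})$ be the largest value of $Z_m$ for the valuations of $\CC(W)$ that extend $\mathrm{ord}_{\mathcal{C}}$. These values are invariant under the stabilizer of $\theta$, which has index at most $K$ in the \textsc{Galois} group. Hence
\[
\sum_{\mathcal{C}}\mu(\mathcal{C})\deg\mathcal{C}\leq K\deg Z_m .
\]
Over the completion of $\CC(\PP^2)$ along $\mathcal{C}$ the element $\theta$ has degree at most $K$. After adjoining $\theta$, an $x_i$ of positive valuation has degree at most $K$ by (ii). So $\mu(\mathcal{C})$ is either zero or at least $1/K^2$. It follows that
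\[
\Delta=\mathrm{div}(\mathrm{disc}\,g)+\sum_{\mathcal{C}}\lceil\mu(\mathcal{C})\rceil\,\mathcal{C}
\]
has degree at most $K^2+K^3\deg Z_m$, which is bounded.

For $q$ large Lemma~\ref{lem:key} gives $Z_m\leq K\Delta^*$. As $A_m$ is nef, of degree at most $d$, we obtain $A_m\cdot Z_m\leq Kd\deg\Delta$. Now use (\ref{eq:Y}), (\ref{eq:AY}), and the nefness of $A_m$ and $A_{m-1}$:
\begin{align*}
(d-m)\deg Y_m&=A_m\cdot Y_m+Y_m\cdot Z_m\\
&=A_m\cdot Y_{m+1}+(A_m-A_{m-1}+H)\cdot Z_m\\
&\leq 2A_m\cdot Z_m+\deg Z_m .
\end{align*}
Since $d-m\geq d/2$ this yields $\deg Y_m\leq 4K\deg\Delta+\deg Z_m$. So the degree of $Z_{m-1}=Y_m+Z_m$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Set $K=3\kappa+3$ and $q_0(\kappa)=\max(K,q_1(K))$. Assume that a prime $q\geq q_0(\kappa)$ divides the denominator of $d_2/d$. Then $q$ divides $d$, so $d\geq q\geq K$. Moreover $k=d-d_2/d$ is non-negative and is not an integer, so $k>0$. Lemmas~\ref{lem:B} and~\ref{lem:properties} thus apply, and they contradict Proposition~\ref{pro:roots}.
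\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Fix an integer $M\geq 1$. Assume that a semi-algebraic set $\mathcal{S}\subset\mathbb{R}^{n-1}$ characterizes multidegrees among the sequences whose terms are divisible by $M$. For $k\in\mathbb{R}$ set
\[
\mathcal{S}_k=\big\{d\in\mathbb{R}\,\big|\,\big(d,\,d(d-k),\,\ldots,\,d(d-k)^{n-2}\big)\in\mathcal{S}\big\}.
\]
Being semi-algebraic, $\mathcal{S}_k$ is either bounded above or contains a half-line $[d_0,+\infty)$. By the \textsc{Tarski--Seidenberg} theorem the set $\mathcal{K}$ of those $k$ for which the second case occurs is semi-algebraic.

By Corollary~\ref{cor:progression} every positive integer $j$ belongs to $\mathcal{K}$. On the other hand take $k=j+1/q$, with $q\geq q_0(j+1)$ prime. If $d$ is a multiple of $Mq^{n-2}$, then all the terms of the above sequence are integers divisible by $M$. By Theorem~\ref{thmB} it is not a multidegree, so $k\notin\mathcal{K}$. Thus $\mathcal{K}$ has infinitely many connected components, which is impossible.

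Finally, finitely many congruences with fixed moduli are automatically true or false on the sequences divisible by a suitable $M$. This gives the last assertion.
\end{proof}

\section{Cubic birational maps of $\PP^4$}\label{sec:cubic}

We now prove Theorem~\ref{thmC}. The $80$ log-concave sequences $(1,3,d_2,d_3,1)$ are the following ones.
\[
\begin{array}{c|ccccccc}
d_2&3&4&5&6&7&8&9\\ \hline
d_3&2\text{--}3&2\text{--}5&3\text{--}8&3\text{--}12&3\text{--}16&3\text{--}21&3\text{--}27
\end{array}
\]

\subsection{The three missing multidegrees}

Assume that $(d_2,d_3)$ is $(5,8)$ (resp. $(7,16)$, resp. $(8,21)$). Let $S\in|L|$ be general as in \S\ref{sec:def}, and let $\Sigma=\pi(S)$; it is an irreducible cubic surface. On $S$ the class $D=2H-L$ (resp. $L-2H$, resp. $3H-L$) satisfies
\[
D\cdot H=1,\qquad D^2=0 .
\]

Suppose first that $\Sigma$ is not normal. It is then singular along a line, which by \textsc{Bertini}'s theorem lies in the base locus and so does not depend on $\Sigma$. Let $E_\ell$ be the exceptional divisor of the blow-up of this line. On a common resolution $3H-2E_\ell$ and $L$ are nef, and their difference is effective. Hence $d_3\leq(3H-2E_\ell)^3=7$, a contradiction.

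So $\Sigma$ is normal. It is not a cone over an elliptic curve, because $\mathrm{H}^1(S,\OO_S)=0$. Therefore it only has rational double points, and the canonical class of its minimal resolution is $-H$. The push-forward $D_0$ of $D$ to this resolution satisfies $D_0\cdot H=1$ and $D_0^2\geq 0$. The index theorem gives $D_0^2\leq 1/3$, so $D_0^2=0$. Then $D_0^2-H\cdot D_0$ is odd, which contradicts the adjunction formula.

\subsection{The other multidegrees}

The pairs $(d_2,d_3)=(3,2)$ and $(4,2)$ are realized by the inverses of quadratic maps of multidegrees $(1,2,3,3,1)$ and $(1,2,4,3,1)$, which exist by \cite{GrassiMassarenti}. The pair $(3,3)$ is given by Corollary~\ref{cor:progression}. Three families provide the remaining pairs.

\subsubsection{Maps lying over a quadratic map}

The quadrics through a line $\ell$ and three general points $p_1$, $p_2$, $p_3$ define a birational map $\varphi$ of $\PP^3$. The preimage of a general line is a twisted cubic which meets $\ell$ twice and passes through the $p_i$.

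Let $V$ be the space of cubics with multiplicity at least $\mu$ along $\ell$, and at least $\mu_i$ at $p_i$. In each case below, products of three planes show that $V$ has no common factor, and that its general member has exactly these multiplicities. Let $h_0$ be an equation of the plane $(p_1p_2p_3)$, and let $h_i$ be one of the plane $(\ell,p_i)$. Lemma~\ref{lem:lift} applies with the indicated $\rho$ and $\alpha$, and gives $d_2=6-\mu$ and $d_3=9-2\mu-\sum\mu_i$.
\[
\begin{array}{c|c|c|c|c|c}
\mu&(\mu_1,\mu_2,\mu_3)&\rho&\alpha&d_2&d_3\\ \hline
0&\mu_i\leq 2&h_0&h_0^2&6&3\text{--}9\\
1&\mu_i\leq 1,\text{ or }(2,1,1)&h_0&h_0h_1&5&3\text{--}7\\
2&\mu_1,\mu_2\leq 1,\ \mu_3=0&h_1&h_1h_2&4&3\text{--}5
\end{array}
\]

\subsubsection{Polynomial automorphisms}

For $e\in\{0,1,2\}$ consider
\[
(x,\ y,\ z+x^3+y^2,\ t+x^ey^{3-e}+P),\qquad P\in\{0,\ xz,\ x^2z,\ z^2,\ xz^2\},
\]
the last choice being allowed only for $e\leq 1$. The inverse has degree $3$, $4$, $5$, $6$, $7$ respectively.

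Let $w$ be the homogenizing variable. The greatest common divisor of the cubic parts is $x^e$, so the only possible base surface is the plane $x=w=0$. At its generic point the base ideal is $(w,x^e)$. Hence $d_2=9-e$. We obtain $3\leq d_3\leq 7$ for $d_2\in\{8,9\}$, and $3\leq d_3\leq 6$ for $d_2=7$.

\subsubsection{Maps lying over a cubic map}

We first recall some cubic maps of $\PP^3$ whose types appear in \cite[Table VI]{Hudson}. Let $\Sigma$ be a general cubic surface with one node $O$. Its minimal resolution is the plane blown up at six points of a conic. With the usual notation, $H=3h-\sum E_i$, and the curve above $O$ is $N=2h-\sum E_i$.

For $0\leq e\leq 3$ let $Z\subset\Sigma\smallsetminus\{O\}$ be a smooth plane curve of degree $e$, general in its class. We take $Z$ empty for $e=0$, and of class $h-E_1-E_2$, $2h-E_3-\ldots-E_6$, $H$ for $e=1$, $2$, $3$. Then $3H-2N-Z$ is the class of the curves of degree $5-e$ through $6-2e$ of the six points. Impose moreover multiplicity $4-e$ at a general point $p_0$, and two general simple points $p_1$, $p_2$. We get a homaloidal \textsc{de Jonqui\`eres} net. As $\Sigma$ is projectively normal, this net is cut out by a four-dimensional space of cubics containing the equation $f$ of $\Sigma$. Let $\varphi$ be the corresponding map.

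Blow up $O$, $Z$, $p_1$, $p_2$, and the ideal $(f)+\mathfrak{m}_{p_0}^{4-e}$. The strict transform of $\Sigma$ is a member of the transformed system, and on it this system cuts the net, without base points. So $\varphi$ is resolved and $L^3=1$. The curve class $L^2$ is that of a member of the net. It has degree $9-e$, meets $Z$ in $e(5-e)$ points, and has multiplicities $4$, $4-e$, $1$, $1$ at $O$, $p_0$, $p_1$, $p_2$.

Let $V$ be the space of cubics with multiplicities at least $\mu\leq 1$ along $Z$, $\mu_O\leq 2$ at $O$, and $\mu_i\leq 1$ at $p_i$. It contains the components of $\varphi$, so we take $\rho=1$. A quadric $\alpha$ with these multiplicities exists in each of the following cases:
\begin{itemize}
\item[$\bullet$] $\mu_O\leq 1$ and $\mu e\leq 2$, since there are at most nine conditions;
\item[$\bullet$] $\mu e=3$ and $\mu_O=0$, by taking two planes;
\item[$\bullet$] $\mu_O=2$, $\mu e\leq 1$ and $\mu_0+\mu_1+\mu_2\leq 2$, by taking two planes through $O$.
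\end{itemize}
In these cases, products of a plane by a quadric show that a general member of $V$ has exactly the prescribed multiplicities, and is not tangent to $\Sigma$ at $p_0$. Lemma~\ref{lem:lift} gives $d_2=9-\mu e$ and
\[
d_3=27-3e-\mu e(5-e)-4\mu_O-(4-e)\mu_0-\mu_1-\mu_2 .
\]
In particular we obtain the following values.
\[
\begin{array}{c|c|c|c|c}
e&\mu&\mu_O&d_2&d_3\\ \hline
3&1&0&6&10\text{--}12\\
2&1&\leq 1&7&7\text{--}15\\
1&1&2&8&8\text{--}10\\
1&1&\leq 1&8&11\text{--}20\\
3&0&2&9&8\text{--}10\\
3&0&\leq 1&9&11\text{--}18\\
1&0&\leq 1&9&15\text{--}24\\
0&0&0&9&25\text{--}27
\end{array}
\]
Together with the previous families, they give the $77$ pairs of Theorem~\ref{thmC}. \qed

\begin{thebibliography}{99}

\bibitem{BrownawellMasser}
W.~D. Brownawell and D.~W. Masser.
Vanishing sums in function fields.
\emph{Math. Proc. Cambridge Philos. Soc.}, 100:427--434, 1986.

\bibitem{Dolgachev}
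I.~V. Dolgachev.
\emph{Classical algebraic geometry. A modern view}.
Cambridge University Press, 2012.

\bibitem{GrassiMassarenti}
G.~Grassi and A.~Massarenti.
Quadratic Cremona transformations of $\PP^4$.
arXiv:2608.18646, 2026.

\bibitem{Hudson}
H.~P. Hudson.
\emph{Cremona transformations in plane and space}.
Cambridge University Press, 1927.

\bibitem{Huh1}
J.~Huh.
Milnor numbers of projective hypersurfaces and the chromatic polynomial of graphs.
\emph{J. Amer. Math. Soc.}, 25:907--927, 2012.

\bibitem{Huh2}
J.~Huh.
Correspondences between projective planes.
Preprint, 2013.

\bibitem{KollarMori}
J.~Koll\'ar and S.~Mori.
\emph{Birational geometry of algebraic varieties}.
Cambridge University Press, 1998.

\bibitem{Pan1}
I.~Pan.
Les transformations de Cremona stellaires.
\emph{Proc. Amer. Math. Soc.}, 129:1257--1262, 2001.

\bibitem{Pan2}
I.~Pan.
On Cremona transformations of $\PP^3$ with all possible bidegrees.
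arXiv:1304.2038, 2013.

\bibitem{RavindraSrinivas}
G.~V. Ravindra and V.~Srinivas.
The Grothendieck--Lefschetz theorem for normal projective varieties.
\emph{J. Algebraic Geom.}, 15:563--590, 2006.

\end{thebibliography}

\end{document}
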